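# A computer-free proof that ex(Q₇, C₄) = 304

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathrm{ex}(Q_n,C_4)$ be the largest number of edges in a subgraph of the $n$-cube with no 4-cycle. Its values for $n\le6$ are $1,3,9,24,56,132$, the last due to Harborth and Nienborg [4]. A construction of Derrida, Pomeau, Toulouse and Vannimenus [3] gives $304$ edges in $Q_7$; see also Minamoto [5]. Zhou, Ma, Yang, Ren, Yang and Li [1] proved that this is optimal.

**Theorem.** $\mathrm{ex}(Q_7,C_4)=304$.

Their proof, the only one I know of, reduces the upper bound to 21 SAT instances. The refutations have over 14 million steps and occupy about 3.8 GiB.

**What is new.** This paper proves the theorem entirely by hand. It uses no computation and no earlier result, only counting and explicit local case analysis. The bounds in [1] for $Q_8$ and for the limiting density are not treated here.

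From [1] I take the count of three-edge stars, its reduction modulo 3, and the quantity $D$ defined below. Counting inside 3-faces goes back to Chung [2]. The new idea is to locate the squares counted by $D$. In a graph with 305 edges one has $D\ge2$, and at least six of the fourteen facets have the largest star count that the congruence allows. We show that these facets contain none of the squares counted by $D$. The remaining facets leave too little room for $D\ge2$.

Throughout, missing edges are *red* and retained edges are *blue*. Thus **every square has a red edge**, and we must show that the minimum number of red edges in $Q_7$ is $448-304=144$.

## 2. The construction

This is a lifting construction in the spirit of [3, 6]. The eight edges
$$M_0=\{*000,\ *111,\ 1{*}01,\ 0{*}10,\ 11{*}0,\ 00{*}1,\ 101*,\ 010*\}$$
meet each square of $Q_4$ exactly once. Map $(x,y)\in Q_4\times Q_3$ to $(|x|\bmod 2,\,y)\in Q_4$.

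Colour a $y$-edge red if its image is in $M_0$. In the layers $y=000$ and $y=111$, colour the complement of $M_0$ red. In the other six layers, colour $M_0$ red. This gives $48+48+48=144$ red edges.

Squares with two $x$-directions or two $y$-directions have a red edge. A mixed square either has a red $y$-edge or joins two oppositely coloured layers, so it has a red edge too.

## 3. Holes, rings and splits

Write $v_i$ for the neighbour of $v$ in direction $i$, and $v_{ij}=(v_i)_j$. A *class* is a parity class. *Degree* means red degree within the face under discussion, and a vertex of degree 0 is *bare*. A *cube* is a 3-face. A *claw* consists of three red edges at one vertex, its *centre*; it spans a cube.

Two bare vertices cannot be at distance 2, so a cube has at most one bare vertex in each class. If it has none in class $P$, it is a *$P$-hole*. A cube that is a hole for both classes is *double* and counts as two holes. Other holes are *single*.

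A *ring* is a square with four red edges. A *split* is a square with two opposite red edges and two blue edges. For any face put
$$D=\#\text{rings}-\#\text{splits}.$$

A *spoke* of a ring is a red edge leaving it. An outside direction with no spoke is *free*. The square parallel to a ring has a red edge, so **each free direction is the blue direction of a split sharing an edge with the ring**.

A *domino* is a pair of rings with a common edge. We label them $A=uvv_2u_2$ and $B=uvv_3u_3$. The vertices $u_2,v_2,u_3,v_3$ are its *corners*, the edges $u_2v_2,u_3v_3$ are its *rungs*, and $N$ is the cube it spans. If degrees are at most 3, any two rings that meet form a domino.

**Lemma 1.** Fix a face and a class. Let $n_i$ count the vertices of degree $i$ in that class, and let $h$ count its holes. Primes refer to the other class.

(a) In a cube, $\#\text{claws}-\#\text{holes}=D$, counting both classes.

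(b) In a 4-face, $h=n_{\ge2}-3n_0$. If degrees are at most 3, there are $8-n_0+n_{\ge2}+n_3$ red edges.

(c) In a 5-face with degrees at most 3, put $\xi=3n_0+n_1-8$. Then $n_3-h=3\xi$ and $\xi+\xi'=D$. There are $24+n_0+h+2\xi$ red edges, and $n_0\le2$.

(d) In a 6-face, $h\equiv2-n_0-2n_{\ge4}\pmod3$. If all degrees lie in $\{1,2,3\}$, then $h+3n_3=h'+3n_3'$.

*Proof.* A square with $k$ red edges has $k-1+D$ adjacent red pairs. Summing over the squares of a cube gives $\sum_v(\deg v-1)(\deg v-2)/2=2+D$, which is (a).

In a $k$-face, $h=\binom k32^{k-3}-\sum_i n_i\binom{k-i}3$, and there are $\sum_i i\,n_i$ red edges. Substitution gives the remaining formulas, using (a) for $\xi+\xi'=D$. Finally, $Q_5$ has no three vertices at mutual distance 4. ∎

**Lemma 2.**

(a) In a cube with a bare vertex, every ring and split contains the antipodal vertex. A cube is a double hole if it contains a domino and a split, or two splits with no common blue edge.

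(b) If a hole-free cube contains a ring, the parallel square has exactly one red edge. This is the translate of an edge $e$ of the ring, and all spokes in the cube meet $e$. If there is no spoke, we call the cube a *tab*; it contains one ring and one split.

(c) A hole-free cube containing a split is a tab. In a hole-free cube, every claw centre lies on a ring.

(d) Suppose $vv_k$ is red and $v_{ij}$ has red edges in directions $i$ and $j$. Then $v_k$ has a red edge in direction $i$ or $j$, or the cube at $v$ with directions $i,j,k$ is a hole.

*Proof.* (a) A square through a bare vertex is neither a ring nor a split. Two rings make all three edges at the antipode red, which excludes a split. If two splits shared a red edge, the square perpendicular to it through the bare vertex would be all blue.

(b), (c) If the two bare vertices are antipodal, there is no ring, split or claw. Otherwise they form an edge; let $e$ be the antipodal edge. The other two edges parallel to $e$ are red. Only the two squares through $e$ can be rings or splits, and only the ends of $e$ can be claw centres. This gives (b). If one square through $e$ is a split, the squares perpendicular to $e$ force the other to be a ring. A claw forces a ring by Lemma 1(a).

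(d) If $v_k$ has neither edge, then none of $v_i,v_j,v_k,v_{ijk}$ is bare. ∎

## 4. Four-faces through a ring

Let $C=abcd$ be a ring. Write $C^i,C^{ij},\dots$ for the faces spanned by $C$ and the indicated directions. Let $L_i$ be the set of edges $xy$ of $C$ with $x_iy_i$ red, and define $L_{ij}$ likewise. These sets are nonempty. If $C^i$ is hole-free, write $L_i=\{e_i\}$. Put $V_{ij}=\{x\in C: x_ix_{ij}\text{ is red}\}$. Then:

- **(R1)** Each $x\in C$ has a spoke in direction $i$ or $j$, or lies in $V_{ij}\cup V_{ji}$.
- **(R2)** Each edge of $C$ lies in $L_i\cup L_{ij}$ or meets $V_{ij}$.
- **(R3)** If $C^i$ has no split, each edge of $L_i$ meets a spoke in direction $i$.

By (R3), in a 6-face with degrees at most 3 and no split, each ring has one spoke at each vertex and one in each direction. In particular, its rings are disjoint.

**Lemma 3.** Suppose $L_i$ and $L_j$ each contain an edge at $b$, and $C^{ij}$ has no hole of the class of $a$. After possibly exchanging $i$ with $j$, or $a$ with $c$, the following hold. We have $L_i=\{ab\}$ and $V_{ji}\setminus\{b\}=\{d\}$. The vertex $a$ has a spoke in $C^{ij}$, and $b$ has none in direction $i$. Moreover, either

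- **(I)** $V_{ij}=\{c\}$, $L_{ij}=\{ad\}$, and $b\in V_{ji}$ or $L_j=\{ab,bc\}$; or
- **(II)** $V_{ij}=\{d\}$, $L_{ij}=\{bc\}$, $c$ has a spoke in $C^{ij}$, and $b\in V_{ji}$ or $ab\in L_j$.

*Proof.* The class of $a$ consists of the antipodal pairs $\{a,c_{ij}\}$, $\{c,a_{ij}\}$, $\{b_i,d_j\}$, $\{b_j,d_i\}$. No pair is entirely bare, so Lemma 1(b) gives $n_0=1$ and $n_{\ge2}=3$. By (R1) we may take the three vertices of degree at least 2 to be $a,c,b_j$. The vertex $d_i$ must be bare in $C^i$, so we may assume $L_i=\{ab\}$. By (R2), $c\in V_{ij}$ or $bc\in L_{ij}$.

If $c\in V_{ij}$, then $c_{ij}$ has no other red edge, and (R2) for $cd$ gives $d\in V_{ji}$. The set $L_{ij}$ is a single edge at $a$, so $a$ has a spoke by (R1). The bare vertex must be $d_i$, whence $L_{ij}=\{ad\}$.

If $bc\in L_{ij}$, then $c$ has a spoke, and (R2) for $cd$ gives $d\in V_{ij}\cap V_{ji}$. The bare vertex must be $a_{ij}$, so $a$ has a spoke.

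In both cases the last condition is (R2) with $i$ and $j$ exchanged. ∎

**Corollary 4.** If $C^{ij}$ is hole-free, then $e_i$ and $e_j$ are opposite edges of $C$, with one exception up to relabelling:
$$e_i=ab,\quad e_j=bc,\quad V_{ij}=\{d\},\quad V_{ji}=\{b,d\},\quad L_{ij}=\{bc\}.$$
In the exception, $a$ has a spoke in direction $i$, $c$ has one in direction $j$, and $b$ has none in direction $i$.

*Proof.* Suppose $e_i$ and $e_j$ share $b$. In case (I), the vertices $b,d,d_{ij}$ and the far end of the spoke at $a$ have degree at least 2. No antipodal pair in their class is entirely bare, so Lemma 1(b) gives a hole. Case (II), with Lemma 2(b), is the exception. ∎

A split is *hinged* at its red edge $uv$ if it lies in two tabs whose rings both contain $uv$. These rings form a domino. Let $F$ be the 4-face spanned by its cube $N$ and the split.

**Lemma 5.** Let $S$ be a hinged split.

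(a) If $N$ is hole-free, then $F$ has a hole of each class.

(b) Suppose $S$ has a further tab, whose ring $R$ contains the other red edge. In the 5-face spanned by $F$ and $R$, some 4-face through $R$ has a hole.

*Proof.* Let 7 be the blue direction of $S$.

(a) Each of the three squares at $v_{237}$ with directions in $\{2,3,7\}$ has both edges away from $v_{237}$ blue. So $v_{237}$ has degree at least 2, as do $u,v_2,v_3$. Since $v_7$ is not bare, their class has at most one bare vertex. Apply Lemma 1(b), then exchange $u$ and $v$.

(b) Otherwise apply Corollary 4 to $R$, for which direction 7 is free. Both $e_2$ and $e_3$ are opposite to $e_7$. So $e_2=e_3$, which the corollary forbids. ∎

## 5. Five-faces with at most one hole

**Lemma 6.** Let $K$ be a 5-face with degrees at most 3 and at most one hole.

(a) Any split of $K$ lies in a hole and in two tabs, one at each red edge. Each red edge has an end of degree 3 in $K$. Hence the split has no further tab in a larger face with degrees at most 3.

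(b) Suppose $K$ has a ring $C$ and no split. Then $C$ is the only ring, and it has exactly three spokes. Let $xx'$ be the middle one; we call $x$ the *middle vertex*. Then $K$ has a hole $T$, of the class of $x$, and $T$ is the cube of a claw centred at $x'$.

The cube $T$ is spanned either by $C$ and $xx'$, or by an edge $xy$ of $C$ and the spokes at $x$ and $y$. In the second case, the 4-face spanned by $C$ and $T$ has only three vertices of degree at least 2 in the class of $x'$.

*Proof of (a).* At least two cubes through the split $S$ are tabs. If $S$ were hinged, Lemma 5(a) would make $N$ the hole. The third cube would then be a tab, and Lemma 5(b) would give a second hole. So $S$ has one tab at each red edge, and its third cube, in direction $k$ say, is the hole.

Let $i$ be the blue direction, $C$ the ring of one tab, and $j$ the direction of the other tab. The faces $C^{ij}$ and $C^{jk}$ are hole-free. So $e_j$ is opposite to $e_i$, and either $e_k=e_i$ or $C^{jk}$ is the exception of Corollary 4. In both cases a spoke in direction $k$ meets $e_i$. In the first case this is because the hole would otherwise be double, by Lemma 2(a).

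*Proof of (b). Step 1: there is no domino.* Suppose $A,B$ is one, and let $4,5$ be the remaining directions. By (R3), one corner of each ring has a spoke in direction 4 and the other in direction 5. So $N$ has no further red edge and is hole-free. Corollary 4 gives the following, and its images under $u\leftrightarrow v$ and $A\leftrightarrow B$:

(†) If $A^{3i}$ is hole-free and $A$ has $e_i=uu_2$, then $u_3$ has a spoke in direction $i$, the edge $e_i$ of $B$ is its rung, and $v_{23i}$ has red edges in directions $3$ and $i$.

Call $A$ or $B$ *bent* if its rung lies in $L_4\cup L_5$. By Corollary 4, a bent ring has a hole in its face with directions $4,5$. We may assume $A^{34}$ is hole-free, so at least one ring is bent.

Suppose both are bent. Then the hole is $A^{45}\cap B^{45}$, say of the class of $u$. Thus $v\in V_{45}\cap V_{54}$, and Lemma 3 shows that the edges $e_4,e_5$ of $A$ do not share $v_2$. So they are the rung and $uu_2$. Likewise those of $B$ are the rung and $uu_3$. By (†), $u_3$ then has spokes in both directions 4 and 5, which is impossible.

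Suppose only $B$ is bent, so the hole lies in $B^{45}$. Say $A$ has $e_4=uu_2$ and $e_5=vv_2$. By (†), $u_3$ has its spoke in direction 4. The rung of $B$ lies in $L_5$, since otherwise $A^{35}$ would be hole-free and violate (†).

By (†) and Lemma 2(d) at $v_2$, the vertex $v_{25}$ has a red edge in a direction $k\in\{3,4\}$. It is then the centre of a claw in a hole-free cube, so it lies on a ring, necessarily with directions $2,k$. If $k=3$, then $v_{35}$ has degree 4. If $k=4$, then $v_4$ must be bare in that cube, so $v\notin V_{45}$. But Lemma 3, applied to $B^{45}$ and whichever class has no hole, gives case (I) and $v\in V_{45}$.

*Step 2: three types of ring.* The rings are now disjoint, each with at least three spokes. By Lemma 1(a), the number of claws in $K$ is $3D$ plus the number of holes. So there is at most one extra claw. It either comes from a fourth spoke or is *loose*, meaning that no ring in its cube contains its centre. The cube of a loose claw is a hole.

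Take a ring with three spokes and middle vertex $a$. Let the spokes at $a,b$ have directions $i,j$, where $b$ is chosen so that $ab\in L_i$. Corollary 4 gives a hole in $C^{ij}$. Hence $K$ has exactly one hole $T$ in every case. Let $Q$ be the class with no hole.

*Type α: $a\in Q$.* Lemma 3 gives case (I), so $b_j$ is a claw centre. This claw is loose, because only $a,c,b_j$ have degree at least 2 in $Q\cap C^{ij}$. By (I), $b$ is the only neighbour of $b_j$ with a second red edge in $T$.

If instead $a\notin Q$, the class of $a$ has $(n_0,n_{\ge2})=(1,4)$ in $C^{ij}$. The class $Q$ has $(1,3)$ or $(2,6)$. Compare the edge counts in Lemma 1(b).

*Type β: $(1,3)$.* Here $Q$ has one more claw in $C^{ij}$ than the other class. Its vertices of degree at least 2 are $b,d,a_i$, so $a_i$ is the centre of a loose claw.

*Type γ: $(2,6)$.* Here $Q$ has one claw fewer in $C^{ij}$ than the other class.

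The shape of $T$ shows that a ring of type α excludes any other ring of type α or β. Hence $K$ has $2D$ or $2D+1$ claw centres in $Q$, and exactly $2D$ if some ring has type α or four spokes. By Lemma 1(c), this number is $3\xi$.

If $D=1$, the number is 3. So the loose claw is centred in $Q$ and the ring has type β, which is the assertion.

*Step 3: $D\ge2$ is impossible.* Here $\xi\ge2$, $D\ge3$ and $\xi>\xi'$. The edge count in Lemma 1(c) gives $n_0=n_0'+1-2(\xi-\xi')\le1$.

Let $y_i$ count the vertices of $Q$ whose only red edge has direction $i$. The four cubes fixing coordinates $i,j$ give $n_0+y_i+y_j\le4$. If $n_0=1$, then $n_1\le6$ and $\xi\le1$. So $n_0=0$ and $n_1\le10$, which forces $n_1=10$, $n_2=0$, $n_3=6$ and $D=3$.

Since $n_3=2D$, no ring has type β, so some ring has type γ. Its face $C^{ij}$ contains all six vertices of $Q$ of degree at least 2, and hence all three rings. But the other class has only four vertices of degree at least 2 there. ∎

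Thus a 5-face with degrees at most 3 that contains a ring or split contains a hole. In a 6-face with degrees at most 3 this gives:

**(M)** Each coordinate fixed on a ring is fixed, with the same value, on some hole. In particular, if every hole meets a face $Y$, so does every ring.

## 6. Small six-faces

A 6-face is *small* if its degrees lie in $\{1,2,3\}$ and it has exactly two holes of each class. By Lemma 1, its two classes have equally many claws, and each of its 5-faces has $\xi,\xi',D\ge0$.

**Proposition 7.** A small 6-face has no split.

*Proof.* Use directions $1,2,3,4,5,7$. Let $S$ be a split, unhinged if possible, with red direction 1 and blue direction 7. Let $K_0,K_1$ be the halves $x_7=0$ and $x_7=1$. Call a face *crossing* if it uses direction 7. Let $t_i$ count the tabs of $S$ whose ring lies in $K_i$.

The split lies in $4-t_0-t_1$ crossing holes. By Lemma 6, $K_i$ has at least $t_i$ holes. Indeed, if $t_i=2$ then all splits are hinged, so a half with at most one hole has no split and at most one ring. There are only four holes, so:

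**(E)** $K_i$ has exactly $t_i$ holes, and every crossing hole is single and contains $S$.

If $t_0,t_1\le1$, neither half has a split. By Lemma 6(a) its crossing cube would be a hole, and by (E) and Lemma 2(a) that hole would be both single and double.

*Case 1: $t_0+t_1\le1$.* The 5-face spanned by $S$ and three of its holes has $D\ge0$, so it contains a ring $R$. If $S$ has no tab, (M) makes $R$ contain every vertex of $S$, which is absurd. Otherwise let $C\ne R$ be the ring of the tab. All holes meet $C$, so $R$ does too. Direction 7 is free for $C$, so both rings lie in the same half, contrary to Lemma 6(b).

*Case 2: $t_0=t_1=1$.* Let the rings be $C\subset K_0$ with directions $1,2$ and $C'\subset K_1$ with directions $1,5$. Let $T,T'$ be the holes in the halves, and place $S$ at $x_2=x_3=x_4=x_5=0$.

*There is no other ring.* Such a ring $R$ would be crossing and would miss $C$ and $C'$. By (M), $x_2=1$ on $T$, $x_5=1$ on $T'$, and $R$ is the translate of $S$ in directions 2 and 5. The 5-face $x_2=1$ then has only the hole $T$, and no split. By Lemma 6(b), the claw centre in $T$ is the far end of a spoke of both $C$ and $R$. But no vertex outside $C\cup R$ with $x_7=0$ is adjacent to both.

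*The positions of the spokes.* Give the classes signs $\pm1$. For a cube, let $z$ be the sum of the signs of its bare vertices and claw centres. The sum of $z$ is $0$ over the 6-face, and is divisible by 3 over each 5-face by Lemma 1(c). Let $\mu,\mu'$ be the signs of the middle vertices of $C,C'$. The contributions to $z$ are as follows.

- Each spoke of $C$ or $C'$ contributes the sign of its end on the ring.
- $T$ and $T'$ contribute a further $-2\mu$ and $-2\mu'$.
- For $i=3,4$, the hole through $S$ in direction $i$ has no claw. It contributes the sign $\sigma_i$ of its bare vertex $w_i$, where $w\in S$.

In the last item, the blue neighbour of $w$ in $S$ must have a spoke in direction $i$. Each ring has only one such spoke, so all spokes in direction $i$ on $S$ start at vertices of sign $\sigma_i$.

The total gives $\sigma_3+\sigma_4=3(\mu+\mu')$, so both sides vanish. We may assume $\mu=\sigma_4=-1$ and $\mu'=\sigma_3=1$. Write $C=abcd$, with $ab\subset S$ and $a$ positive. Then $a$ has a spoke in direction 3, and $a_7$ has one in direction 4.

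Let $\gamma$ be the sign contributed by the spoke of $C'$ in direction 2. Summing over $x_3=0$ gives
$$\gamma-2+2[T]-2[T']\equiv0\pmod3,$$
where a bracket indicates containment in this 5-face. If $\gamma=-1$, the middle spoke of $C'$ has direction 3, so $[T']=0$. For either value of $\gamma$ it follows that $[T]=0$. So $T$ uses direction 3, and symmetrically $T'$ uses direction 4.

Suppose the middle vertex of $C$ is $d$. Then $T$ fixes $x_1$, and the congruence for that 5-face makes $T'$ fix $x_1$ too. Thus $T'$ uses direction 5. The sum over $x_5=0$ is then 2, whether the spoke at $d$ has direction 4 or 5. This is impossible.

So the middle vertices are $b$ and, symmetrically, $b_7$. The only vertices of degree 3 are
$$a,\ b,\ c,\ b_4,\qquad a_7,\ b_7,\ b_{57},\ b_{37}.$$

*The contradiction.* We make three deductions.

1. The face $C^{57}$ is hole-free, so $e_5=cd$. Then (R2) for $ad$ gives $d\in V_{57}$.
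2. In $C^{34}$ the vertex $c_{34}$ has degree at most 1, by Lemma 6(b). So $bc,cd\notin L_{34}$ by (R1). Since $b\in V_{43}$ and $K_0$ has no split, $c\notin V_{43}$. Hence $d\in V_{43}$.
3. We have $d\in V_{47}$. Otherwise $a,d\in V_{74}$, and so $ad\in L_{47}$ because $K_1$ has no split. By (R3) for $C'$, the vertex $a_{47}$ would then have degree 3.

Now (R1) for $d$ and directions $4,5$ gives $d_4$ or $d_5$ degree 3, a contradiction.

*Case 3: all splits are hinged.* Now (E) holds for every split. Let $S$ be hinged at $uv\subset K_0$, with domino $A,B$.

Suppose $N$ is hole-free. By Lemma 5(a) and (E), its translate in $K_1$ is a double hole. So $t_1=2$, and the cube of the second domino is hole-free. Symmetrically, the cube through $uv$ with directions $4,5$ is a double hole. These are all the holes, and they meet $S$.

Let $i\in\{4,5\}$. By Corollary 4 for $A^{7i}$ and $B^{7i}$, the edge $e_i$ is the rung in both rings. One of $u_{2i},u_{3i}$ has a red edge to $u_{23i}$. So the class of $u$ has $n_{\ge2}\ge4$ in the hole-free face $A^{3i}$. It therefore has two bare vertices, which must be $u_{23}$ and $v_i$. Likewise $v_{23}$ is bare, so $u_{23i}v_{23i}$ is red.

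The square at $u_{23}$ with directions $4,5$ now gives $u_{234}$ or $u_{235}$ degree 3. This vertex lies in no hole, so it lies on a ring. That ring misses $S$, contrary to (M).

Hence $N$ is a hole for every hinge. It contains no split, by (E) and Lemma 2(a). So some corner, say of $A$, has a third red edge in $N$. Then $A$ has another free direction, say 4, which gives a split $S_1$ at an edge $g$ of $A$.

By (E) and Lemma 2(a), no hole uses both directions 4 and 7. So the cube through $S$ in direction 4 is a tab. If $t_1=2$, the second domino would span a hole that uses direction 4 and misses $S_1$, contrary to (E). So the cube through $S$ in direction 5 is a hole.

This hole and $N$ lie in the same half for $S_1$. By (E), $N$ is single and $S_1$ is hinged at $g$. Then $A^{47}$ is hole-free by (E), so $g$ is the rung of $A$. The second ring through $g$ lies in $N$ and is disjoint from $B$. By Lemma 2(a), $N$ is double, a contradiction. ∎

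**Proposition 8.** A small 6-face cannot contain exactly one ring.

*Proof.* Let $C=abcd$ be the only ring. Let its spokes at $a,b,c,d$ have directions $3,4,5,6$, with $x_2=0$ on $ab$ and $x_2=1$ on $cd$. Let $P$ be the class of $a$, and $P'$ the other class.

By Lemma 1(a), we can pair the four holes with the loose claws in the same cubes. Give a hole *twist* $+1$ if it is a $P'$-hole paired with a claw centred in $P$, twist $-1$ in the reverse case, and twist $0$ otherwise. The total twist is 0.

Let $\tau_{ijk}$ be the total twist in $C^{ijk}$. By Lemma 1(c),
$$\tau_{345}\equiv\tau_{356}\equiv1,\qquad \tau_{346}\equiv\tau_{456}\equiv-1\pmod 3,$$
and the other 5-faces have twist 0. So these four numbers lie in $[-2,2]$ and sum to 0. Hence
$$\Theta=\tau_{345}+\tau_{356}-\tau_{346}-\tau_{456}\in\{4,-2,-8\}.$$

A hole $C^i$ contributes $-1$ to $\Theta$. Any other hole in $C^{34},C^{45},C^{56},C^{36}$ contributes 0. These four faces contain at least two holes, because by Corollary 4 each of the directions $3,4,5,6$ belongs to one of them that has a hole. Every other hole contributes at most 2 in absolute value, with equality only in $C^{35}$ or $C^{46}$. Thus $\Theta\ne-8$.

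If $\Theta=4$, then by symmetry we may assume that $C^{35}$ has holes, all of twist $+1$. So $a_3$ and $c_5$ are not claw centres in $C^{35}$. As there is no split, the antipodal vertices $a_5,c_3$ are bare there. Then $C^{35}$ has no $P'$-hole, a contradiction.

So $\Theta=-2$, and by symmetry $(\tau_{345},\tau_{356},\tau_{346},\tau_{456})=(1,-2,2,-1)$. Two holes of twist $+1$ lie in $C^{346}$, two of twist $-1$ lie in $C^{356}$, and $C^{36}$ is hole-free. Thus $e_3=ab$ and $e_6=cd$. Lemma 3 gives
$$V_{34}=\{c\},\qquad V_{43}\setminus\{b\}=\{d\},\qquad L_{34}=\{ad\}.$$
So $C^{34}$ has exactly one hole, the cube $T_+$ of a claw at $b_4$. Likewise $C^{56}$ has exactly one hole, the cube $T_-$ of a claw at $c_5$.

The values of $\tau_{345}$ and $\tau_{456}$ show that $C^{345}$ has only the hole $T_+$ and $C^{456}$ has only $T_-$. Hence $C^{45}$ and $C^{46}$ are hole-free, $e_4=ab$ and $e_5=cd$. Now $T_-$ lies in the 5-face $x_2=1$, so the second hole of twist $+1$ lies there too.

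It follows that $a_{34},a_{45},a_{46}$ have degree at most 2, and that the cube at $a$ with directions $3,4,6$ is hole-free. Lemma 2(d) gives $a\notin V_{46}\cap V_{64}$. The hole-free faces $C^{46}$ and $C^{45}$ have no loose claw or split, so $V_{46},V_{64}\subseteq\{a,c\}$ and $V_{45},V_{54}\subseteq\{a,d\}$.

If $a\notin V_{64}$, then (R1) and (R2) give $a_{46}$ degree 3. So $a\in V_{64}\setminus V_{46}$ and $ad\in L_{46}$, and $a_{46}$ has no other red edge. The square at $a_4$ with directions $3,6$ forces $a_{34}a_{346}$ to be red. Thus $a_{34}a_{345}$ is blue.

If $a\notin V_{45}$, then (R1) and the squares at $a_4$ with directions $3,5$ and $5,6$ give $a_{45}$ degree 3. So $a\in V_{45}$. By (R2) for $ab$, either $a\in V_{54}$ or $ab\in L_{45}$. Therefore $a_{45}d_{45}$ and $a_{45}a_{345}$ are blue. As there is no split, $d\notin V_{45}$, so $d\in V_{54}$ and $cd\in L_{45}$.

The only loose claw in $C^{345}$ is at $b_4$, so $d_{34}d_{345}$ and $d_{45}d_{345}$ are blue. Hence $a_{345}d_{345}$ is red, and it forms a split with $a_{34}d_{34}$. This contradicts Proposition 7. ∎

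## 7. Degrees in the seven-cube

Suppose the theorem fails. By adding red edges, we may assume that $Q_7$ has exactly 143 of them.

For $m=0,\dots,7$, the number $\omega(m)=\binom{7-m}3+6m-22$ equals $13,4,0,0,3,8,14,20$. Counting bare vertices as in Lemma 1 shows that a class has $10-\sum_v\omega(\deg v)$ holes. So the degrees $0,6,7$ do not occur.

In each facet, Lemma 1(d) gives $h\ge2-n_0-2n_{\ge4}$. Sum over the fourteen facets. With $n_i$ now referring to $Q_7$,
$$4(10-4n_1-3n_4-8n_5)\ge28-n_1-6n_4-14n_5 .$$
Hence $n_1=n_5=0$, and all degrees lie in $\{2,3,4\}$.

Let $q$ be the total number of vertices of degree 4. There are $20-3q$ holes and $30+2q$ claws. Each square lies in five cubes, so Lemma 1(a) gives
$$D(Q_7)=2+q.$$

For a facet $H$ and a class $P$, the number $p_P(H)=(h-2+2n_4)/3$ is a nonnegative integer. Its sum over all facets is 4 minus twice the number of vertices of degree 4 in $P$. With $p=p_P+p_{P'}$ we get
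$$\sum_H p(H)=8-2q.\tag{1}$$

**Lemma 9.** If $p(H)=0$, then $H$ is small.

*Proof.* Otherwise some $v\in P$ has degree 4 in $H$, with red directions $1,2,3,4$ and blue directions $5,6$. Then $H$ has no $P$-hole and at most two $P'$-holes.

For $k\le4$, let $K_k\subset H$ be the 5-face through $v$ fixing coordinate $k$. If its degrees are at most 3, then $\xi\ge1$ and $\xi'\ge0$, so it contains a ring and hence a hole.

A second vertex of degree 4 in $H$ would lie in $P'$ and make $H$ hole-free. It would share a red direction $k$ with $v$, and $K_k$ would then contain a hole. So $v$ is the only such vertex, and each $K_k$ contains one of the two holes.

Let $N_k$ be the cube of the claw at $v$ omitting direction $k$. It lies in $K_k$ and in no other $K_j$. No cube lies in all four $K_j$. So at most one $N_k$ is a hole, and at least two of the $K_k$ contain only one hole.

Suppose $K_k$ has only the hole $T$. We claim it has no split $S$. By Lemma 6(a), $S\subset T$. Consider the cube through $S$ in direction $k$.

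- If it is a hole, then $S$ lies in every $K_j$. But the square at $v$ with directions $5,6$ is not a split.
- If it is a tab, Lemma 6(a) shows that $S$ is hinged at an edge at $v$. By Lemma 5(a), the domino spans a hole $N_j$. Then $T$ lies in the three faces $K_l$ with $l\ne j$, so it has directions $j,5,6$ and cannot contain that edge.

This proves the claim. If also $N_k$ is hole-free, then $v$ lies on the unique ring of $K_k$ and is adjacent to its middle vertex. By Lemma 6(b), $T$ then lies in exactly two of the $K_j$.

Such a $k$ exists. So the other hole is alone in the remaining two faces, no $N_j$ is a hole, and the same argument applies to that hole. Thus each $K_j$ has one hole, no split, and one ring, which passes through $v$. We may take these rings to have directions $\{1,2\}$ and $\{3,4\}$.

Lemma 6(b) in $K_3$ and $K_4$ shows that $v_1$ has no red edge in direction 3 or 4. This contradicts (R3) for the ring in $K_2$. ∎

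Call a facet *large* if it is not small. By (1) there are at most $8-2q$ large facets. By Proposition 7, **all five facets containing a split are large**.

**Lemma 10.** $q=0$.

*Proof.* Let $v\in P$ have red directions $1,2,3,4$, and let $H_k$ be the facet through $v$ fixing coordinate $k$. Then $H_5,H_6,H_7$ are large, so $q\le2$. One of them, say $H_7$, has $p_P=0$ and so has no $P$-hole.

If $H_k$ is small, then $H_k\cap H_7$ has $\xi\ge1$ and $\xi'\ge0$, so it contains a ring. By Proposition 8, $H_k$ has two rings, and they are disjoint. So **each small $H_k$ contains a ring avoiding $v$**.

*Suppose $q=1$.* Direction $k$ is free for that ring. So each small $H_k$ gives a split with blue direction $k$ that avoids $v$. At most six facets are large, so some $H_k$ is small, and its split gives a large facet missing $v$. Hence two facets $H_k,H_l$ are small. Their splits share four facets, so they lie in a common cube, and every large facet contains one of them.

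If these splits share an edge, it is red. No large facet fixes its direction $f$, so $H_f$ is small. The resulting split has blue direction $f$, yet it must contain this edge, a contradiction.

If they are parallel, there is no third split. So $H_j$ is large for all five $j\ne k,l$. Then $v$ lies on one of the two splits, again a contradiction.

*Suppose $q=2$*, with $w$ the other vertex of degree 4. At most four facets are large, so there is no split and there are four rings. Every ring has spokes in five directions, so it contains $v$ or $w$. A ring containing only one of them has one spoke in each direction and shares no edge with another ring.

We may assume $H_1,H_2,H_3$ are small. For each small $H_k$, the vertex $w$ lies in $H_k$ and has a red edge in direction $k$. The three blue directions at $w$ give large facets. If $H_4$ is small, at most one of these differs from $H_5,H_6,H_7$. If $H_4$ is large, all three are among $H_4,\dots,H_7$. In both cases $w$ is adjacent to $v$.

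Suppose $vw$ is red. At most one ring contains $v$ alone, and at most one contains $w$ alone. If either exists, at most one ring contains $vw$; otherwise at most three do. So there are at most three rings, a contradiction.

Suppose $vw$ is blue. Then two edge-disjoint rings contain $v$, and one has both its directions in $\{1,2,3\}$. By (R3), it has two spokes parallel to $vw$, a contradiction. ∎

## 8. Completion of the proof

All degrees are now at most 3, $D(Q_7)=2$ and $\sum_Hp(H)=8$. A facet $H$ has $4+3p(H)$ holes.

**Proposition 11.** A facet with no split contains at most one ring.

*Proof.* Suppose $H_0=\{x_7=0\}$ has no split and has two rings $C,C^*$. They are disjoint and direction 7 is free for both. This gives disjoint splits $S,S^*$ with blue direction 7. Let $e,e^*$ be their edges in $H_1=\{x_7=1\}$.

Suppose a cube contains both splits. Its square in $H_0$ is not a ring, so a red edge joins $e$ to $e^*$. Hence its square in $H_1$ is not a split, and neither $S$ nor $S^*$ is hinged.

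Let $H$ be a *common* facet, one containing both splits, and put $K_i=H\cap H_i$. Let $t_i$ count the tabs of $S$ or $S^*$ with ring in $K_i$. Define
$$W=\#\{\text{holes in }K_1\}+\#\{\text{splits in }K_1\text{ whose crossing cube is a hole}\}.$$
By Lemma 6, $K_0$ has at least $t_0$ holes and $W\ge\min(t_1,2)$.

A crossing cube contains at most two of $S$, $S^*$ and the splits of $K_1$. If it contains two, it is double. Therefore
$$\#\{\text{holes in }H\}\ge(8-t_0-t_1)+t_0+W=8-t_1+W.\tag{2}$$

If neither split is hinged, then $t_1\le2$, so every common facet has $p\ge2$. Then $\sum p\ge10$, which is false.

So one split is hinged, and $H_1$ contains a domino and is large. The splits lie in no common cube, so they share at most three facets. By (1) they share exactly three, which meet in a 4-face $\Phi$. The large facets are $H_1$ and the seven containing $S$ or $S^*$, and each has seven holes. By (2), $t_1\ge3$ in every common facet.

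We write $N,F$ and $N^*,F^*$ for the faces attached to the hinges, when these exist. If $S^*\subset F$, then $e^*$ is a red edge of $N$ outside the domino, so $N$ is a hole.

*Case 1: neither $N$ nor $N^*$ is a hole.* By (R3), $C$ and $C^*$ lie in no common cube, so some common facet has $t_0\le1$. Say $S$ is hinged in it.

By Lemma 5(a), $F$ has two holes. They lie outside $K_1$ and contain none of $S$, $S^*$ and the splits of $K_1$. Hence $7\ge(8-t_0-t_1)+2+2$. So $t_0=1$, $t_1=4$, and the hole of $K_0$ lies in $F$. By symmetry it lies in $F^*$. Then $F=F^*\supset S^*$, so $N$ is a hole, a contradiction.

*Case 2: $N$, say, is a hole.* We use the following claim, proved below.

**Claim.** If $S$ is hinged in a common facet and $N$ is a hole, then $W\ge3$, and $W\ge4$ if $N$ is double.

If $S^*$ is unhinged in some common facet, then $t_1=3$ there, and (2) gives eight holes. So $F^*=\Phi\supset S$, and $N^*$ is a hole. By symmetry $F=\Phi$. Then $N=N^*$ contains dominoes on two disjoint edges, so it is double by Lemma 2(a). Again (2) gives eight holes, a contradiction.

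*Proof of the claim.* We find two contributions to $W$ besides $N$. Place $u$ at $x_2=x_3=x_4=0$, where $4,5$ are the directions of $K_1$ outside $N$.

Suppose $u_{23}v_{23}$ is the only red edge of $N$ outside the domino. It forms splits with both rungs. So the facets $x_2=1$ and $x_3=1$ are large and contain $S^*$. Hence $u_{23}v_{23}=e^*$, and both splits have holes as crossing cubes.

Otherwise a corner, say of $A$, has a third red edge in $N$. Then $A$ has at most one spoke leaving $N$, so direction 4, say, is free. This gives a split $S_1$ with red edges $g\subset A$ and $g'$.

The face $K_1$ has a hole other than $N$. Otherwise $S_1$ has three tabs in $K_1$. If it is hinged at $g'$, Lemma 5(a) gives a hole in a 4-face not containing $N$. If it is hinged at $g$, Lemma 5(b) does the same.

We are therefore done unless the crossing cube of $S_1$ is a tab. Its ring then contains $g'$, and so $g\neq e$ and $g'$ misses $e^*$.

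The facet $x_4=1$ is now small. Otherwise it contains $S^*$, and just six large facets do not fix $x_4$. They are $H_1$, the three common facets, one more through $S$, and one more through $S^*$. The split $S_1$ lies in five of these. If it lies in the last, $g'$ meets $e^*$. If it does not, $g=e$.

Hence $g'$ lies in only one ring, and the cube through $S_1$ in direction 5 is a hole. If its cube in direction 3 is a hole too, we are done. Otherwise $N$ has a third ring, through $g$. Then either $A$ has no spoke leaving $N$, or $B$ has at most one.

Either way we obtain a second split $S_2$ to which the same argument applies. So its crossing cube is a hole, or its cube using directions $4,5$ is a hole. If the latter is the cube already found for $S_1$, the two splits share $g$ and that cube is double. This proves the claim and the proposition. ∎

By Propositions 7, 8 and 11, **every facet containing a ring or a split is large**.

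Every ring has a free direction, and a ring in a domino has at least two. Let each ring distribute one unit equally among its free directions, sending each share to a corresponding split through their common edge. A split receives at most 1 through each red edge. Since $D=2$, at least two splits receive something through both red edges. Call such splits *loaded*.

Let $S$ be loaded, with blue direction 7. The five facets containing $S$ and the facets $x_7=0$, $x_7=1$ are large, and these seven facets determine $S$. There is a second loaded split, so there is exactly one more large facet, and all eight have $p=1$.

**Case A: the eighth facet contains a blue edge $vv_7$ of $S$.** Then every ring contains $v$ or $v_7$, and both loaded splits have blue direction 7.

If $n$ rings contain $v$, the half of $Q_7$ in direction 7 containing $v$ has at least $n-1$ splits. Indeed $n\le3$, and each of these rings has at least $n$ free directions. The same holds for $v_7$. Hence $D\le1+1-2=0$, a contradiction.

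**Case B: the eighth facet is opposite to a facet containing $S$.** Let $Z$ be the cube spanned by $S$ and the direction fixed by that facet. Every ring or split contains one of the four edges of $Z$ parallel to the red edges of $S$.

Call a square *inner* if it contains two of these edges, and *outer* if it contains one. Both loaded splits are inner. For each of the four edges $g$, put
$$\delta(g)=\#\{\text{outer rings at }g\}-\#\{\text{outer splits at }g\}+\tfrac12\,\#\{\text{inner rings at }g\}.$$
Then
$$2=D=\sum_g\delta(g)-\#\{\text{inner splits}\}.\tag{3}$$

Every split arising from a free direction of an outer ring at $g$ must contain $g$. Suppose $g$ lies in two outer rings and in no outer split. Then both rings have exactly two free directions, both inner squares at $g$ are splits hinged at $g$, and the cube $N$ is hole-free. Lemma 5(a), applied twice, and the double hole $Z$ give three holes of each class in one 5-face. Some facet then has $p\ge2$, which is impossible.

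If $g$ lies in one outer ring and one inner ring, it lies in an outer split, so $\delta(g)\le\frac12$. It follows that $\delta(g)\le1$ in all cases. Equality requires that both inner squares at $g$ are rings, or that neither is a ring and at least one is a split.

By (3), there are exactly two inner splits and every $\delta(g)$ equals 1. So there is no inner ring, and the two inner splits are disjoint. Each of the other two inner squares has a third red edge. Hence each $g$ lies in exactly one ring and in no outer split.

The only splits in $Q_7$ are therefore these two, and both have blue direction 7. The facet $x_7=0$ has no split and contains two rings, contrary to Proposition 11.

So at least 144 edges are red. With Section 2, this proves $\mathrm{ex}(Q_7,C_4)=304$. ∎
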